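\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\Sc}{\mathcal{S}}

\title{Finite rigidity of sphere complexes via cut systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering and Leininger proved that the sphere complex of a connected sum of $n\ge 3$ copies of $S^1\times S^2$ is an increasing union of finite strongly rigid subcomplexes, and that no finite subcomplex is rigid when $n=2$. We give short proofs of both results. For $n\ge3$ the exhaustion is explicit: take any ball of positive radius in the graph of cut systems, and form the union of the stars of its members.
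\end{abstract}

\maketitle

\section{Introduction}

By theorems of Ivanov, Korkmaz, and Luo, the automorphisms of the curve complex of a surface come from homeomorphisms, apart from a few sporadic cases~\cite{ivanov,korkmaz,luo}. Aramayona and Leininger showed that this rigidity is already visible in a finite subcomplex, and later that such subcomplexes exhaust the curve complex~\cite{al1,al2}.

For $\Out(F_n)$, a counterpart of the curve complex is Hatcher's \emph{sphere complex} $\Sc(M_{n,0})$, whose simplices are the systems of disjoint essential spheres in $M_{n,0}=\#_n S^1\times S^2$, up to isotopy~\cite{hatcher}. Aramayona and Souto identified its automorphism group with $\Out(F_n)$ for $n\ge3$~\cite{as}, using the corresponding theorem of Bridson and Vogtmann for the spine of outer space~\cite{bv}. Bering and Leininger then proved the following finite versions~\cite{bl}, for which this note gives a simpler argument.

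\begin{theorem}\label{T:set}
If $n\ge 3$, some finite subcomplex $X\subseteq\Sc(M_{n,0})$ is \emph{strongly rigid}: each locally injective simplicial map $X\to\Sc(M_{n,0})$ extends to exactly one automorphism of $\Sc(M_{n,0})$.
\end{theorem}

\begin{theorem}\label{T:exhaustion}
If $n\ge3$, then $\Sc(M_{n,0})$ is the union of a sequence $X_1\subseteq X_2\subseteq\cdots$ of finite strongly rigid subcomplexes.
\end{theorem}

Our starting point is taken from~\cite{bl}. A \emph{cut system} is a system of $n$ spheres with connected complement. Its star is finite, and an embedding of the star gives a diffeomorphism of cut-open manifolds, which one must then glue up. Bering and Leininger force the gluing with specially chosen pairs of spheres, and reach the exhaustion by adjoining further pairs in an induction over pants decompositions and over the spheres in each. Hill, Kopreski, Rechkin, Shaji, and Udall extended that method to manifolds with boundary~\cite{hkrsu}.

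Here we adjoin whole stars instead. Since every embedded star has a cut system at the center of its image, the stars of the neighboring cut systems force the gluing. Since a self-embedding of the link of a cut system is just a permutation of $2n$ letters, a map that fixes one star is quickly seen to fix the neighboring ones. This second statement gives the rigid set, the exhaustion, and the uniqueness of the extension all at once. We need neither the theorems of~\cite{as,bv} nor any information about generators, stabilizers, or sphere twists in the mapping class group. The general plan of fixing the star of one cut system (dually, a rose) and passing to its neighbors is the one Bridson and Vogtmann use for automorphisms of the spine~\cite{bv}.

We also shorten the proof of the complementary result of~\cite{bl}.

\begin{theorem}\label{T:rank two}
No nonempty finite subcomplex of $\Sc(M_{2,0})$ is rigid.
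\end{theorem}

\begin{remark}
A simplicial map is \emph{locally injective} if it is injective on the closed star of each vertex of its domain. As in~\cite{bl}, we call $X$ \emph{rigid} if every such map $X\to\Sc(M_{n,0})$ extends to some automorphism, and \emph{geometrically rigid} if every such map is induced by a diffeomorphism.
\end{remark}

\section{Splits and cut systems}

\begin{notation}
Removing $s$ open balls from $M_{n,0}$ gives $M_{n,s}$, where $M_{0,0}=S^3$. The vertices of $\Sc(M_{n,s})$, called \emph{spheres}, are the isotopy classes of embedded $2$-spheres that neither bound a ball nor are parallel to the boundary. Until Section~\ref{S:rank two} we fix $n\ge3$ and put $M=M_{n,0}$ and $\Sc=\Sc(M)$. A simplex $Y$ of $\Sc$ is identified with its vertex set; it has link $\Lk(Y)$ and star $\St(Y)=Y*\Lk(Y)$. We write $Y+z$ and $Y-a$ for adding and removing an element.
\end{notation}

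A \emph{split} of a finite set $E$ is a partition $A\mid B$ into two \emph{sides}, each with at least two elements. Two splits are \emph{compatible} if a side of one lies in a side of the other, and otherwise they \emph{cross}. Let $T(E)$ be the complex whose simplices are the sets of pairwise compatible splits.

We use three standard facts.
\begin{enumerate}
\item[(S1)] The link of a simplex of $\Sc$ is the join of the sphere complexes of the pieces into which it cuts $M$. This comes from Hatcher's normal form~\cite[Propositions 1.1 and 1.2]{hatcher}; see also~\cite[Section 2]{hkrsu}.
\item[(S2)] Every simplex lies in a maximal one, called a \emph{pants decomposition}, which has $3n-3$ spheres and cuts $M$ into $2n-2$ copies of $M_{0,3}$. The complex $\Sc(M_{1,1})$ is a single point. See the preliminaries of~\cite{as}.
\item[(S3)] If $E$ is the set of boundary components of $M_{0,s}$, then $\Sc(M_{0,s})=T(E)$.
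\end{enumerate}
To recall the reason for (S3), a sphere separates $M_{0,s}$ and is homologous to the sum of the boundary components on one side. Its split therefore determines it up to homotopy by the Hurewicz theorem, and homotopic spheres are isotopic~\cite[Th\'eor\`eme I]{laudenbach}. Disjoint spheres give compatible splits, and pairwise compatible splits are realized disjointly by cutting along one sphere at a time.

The \emph{dual graph} of a pants decomposition $P$ is the connected trivalent graph with a vertex for each piece and an edge for each sphere. Removing $c$ from $P$ creates a piece $M_{1,1}$ if $c$ is a loop, and a piece $M_{0,4}$ otherwise. This gives the following dichotomy, which is also used in~\cite{as}.

\begin{observation}\label{O:flip}
If $c\in P$ is a loop, then $\Lk(P-c)=\{c\}$. Otherwise $\Lk(P-c)$ consists of three spheres, one for each split of the four other half-edges at the endpoints of $c$.
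\end{observation}

\begin{definition}
A \emph{cut system} is a simplex of $n$ spheres with connected complement. Two cut systems are \emph{adjacent} if their union is a simplex of $n+1$ spheres. This defines the \emph{graph of cut systems}, with path metric $d$.
\end{definition}

A graph with $2n-2$ vertices and $2n-3$ edges is connected exactly when it has no cycle. So an $n$-element subset $Y$ of a pants decomposition $P$ is a cut system exactly when $P\setminus Y$ contains no cycle of the dual graph, in which case $P\setminus Y$ is a spanning tree. In particular, every pants decomposition contains a cut system, and cutting $M$ along a cut system $Y$ gives a manifold $M_Y\cong M_{0,2n}$. Write
\[ E(Y)=\{a^+,a^- : a\in Y\} \]
for its set of boundary components. Then $\Lk(Y)=T(E(Y))$, so $\St(Y)$ is finite and $Y$ has finitely many neighbors. A sphere $z\in\Lk(Y)$ cuts $M_Y$ in two, and regluing $a^+$ to $a^-$ shows the following.

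\begin{observation}\label{O:exchange}
For $a\in Y$ and $z\in\Lk(Y)$, the simplex $Y-a+z$ is a cut system if and only if the split $z$ separates $a^+$ from $a^-$.
\end{observation}

The next lemma is known~\cite{ap,grindstaff,bl}; we include the usual counting proof.

\begin{lemma}\label{L:splits}
If $|E|=|E'|=s\ge5$, every injective simplicial map $f\colon T(E)\to T(E')$ is induced by a bijection $\sigma\colon E\to E'$.
\end{lemma}

\begin{proof}
The two complexes are finite and isomorphic, so $f$ is an isomorphism. A split with sides of sizes $k$ and $s-k$ has $2^k+2^{s-k}-s-4$ neighbors. This is largest exactly when one side has two elements. Thus $f$ preserves these splits, which we regard as pairs $\{x,y\}$.

A split crosses $\{x,y\}$ if and only if it separates $x$ from $y$. In particular, distinct pairs cross if and only if they meet. Four or more pairs that meet one another have a common element, so the families of $s-1$ mutually crossing pairs are exactly the families $F_x=\{\{x,y\}:y\ne x\}$. Define $\sigma$ by $f(F_x)=F_{\sigma x}$. Then $f\{x,y\}=\{\sigma x,\sigma y\}$. Hence a split $z$ separates $x$ from $y$ if and only if $f(z)$ separates $\sigma x$ from $\sigma y$, which says that $f(z)=\sigma(z)$.
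\end{proof}

\section{A finite rigid set}

For a cut system $Y$, consider the finite complex
\[ N(Y)=\bigcup_{d(Y,Y')\le1}\St(Y'). \]
We show in three lemmas that $N(Y)$ is geometrically rigid. Note that a locally injective map is injective on any $\St(Y')$ in its domain, because $\St(Y')$ lies in the closed star of each vertex of $Y'$.

\begin{lemma}\label{L:cut}
If $Y$ is a cut system and $f\colon\St(Y)\to\Sc$ is injective and simplicial, then $f(Y)$ is a cut system.
\end{lemma}

\begin{proof}
Suppose not. For each pants decomposition $P\supseteq Y$, the simplex $f(P)$ has $3n-3$ spheres, so it is a pants decomposition, and its dual graph has a cycle $\gamma$ with edges in $f(P\setminus Y)$. Choose $P$ and $\gamma$ so that $\gamma$ is as short as possible, and let $f(c)$ be an edge of $\gamma$.

Since $c$ lies in the tree $P\setminus Y$, it is not a loop. So $\Lk(P-c)$ has three vertices, and $f$ maps them injectively to $\Lk(f(P)-f(c))$. By Observation~\ref{O:flip}, $f(c)$ is not a loop and this map is onto. The cycle $\gamma$ uses two of the four other half-edges at the endpoints of $f(c)$. Choose $c'\in\Lk(P-c)$ so that these two form one side of $f(c')$. In the dual graph of $f(P-c+c')$ they are attached to the same vertex, so the edges of $\gamma$ other than $f(c)$ form a shorter cycle. This contradicts the choice of $P$ and $\gamma$.
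\end{proof}

\begin{lemma}\label{L:realize}
Every locally injective simplicial map $f\colon N(Y)\to\Sc$ agrees on $\St(Y)$ with a diffeomorphism of $M$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:cut} and~\ref{L:splits}, $f(Y)$ is a cut system and $f\colon\Lk(Y)\to\Lk(f(Y))$ is induced by a bijection $\sigma\colon E(Y)\to E(f(Y))$. We claim that
\begin{equation}\label{E:pairs}
\sigma\{a^+,a^-\}=\{f(a)^+,f(a)^-\}\qquad\text{for every }a\in Y.
\end{equation}
Let $\{p,q\}=\sigma^{-1}\{f(a)^+,f(a)^-\}$, and suppose for instance that $a^+\notin\{p,q\}$. Pick $x\in E(Y)\setminus\{a^+,a^-,p,q\}$ and let $z$ be the split with side $\{a^+,x\}$. It separates $a^+$ from $a^-$ but not $p$ from $q$. By Observation~\ref{O:exchange}, $Y-a+z$ is a cut system adjacent to $Y$ whose image is not a cut system. This contradicts Lemma~\ref{L:cut} and proves \eqref{E:pairs}.

Both $M_Y$ and $M_{f(Y)}$ are complements of $2n$ balls in $S^3$, so $\sigma$ is induced by an orientation-preserving diffeomorphism $M_Y\to M_{f(Y)}$. By \eqref{E:pairs}, and because orientation-preserving diffeomorphisms of $S^2$ are isotopic, we can adjust it near the boundary to respect the gluings. The resulting diffeomorphism of $M$ takes each $a\in Y$ to $f(a)$ and each $z\in\Lk(Y)$ to $\sigma(z)=f(z)$.
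\end{proof}

\begin{lemma}\label{L:spread}
If a locally injective simplicial map $f\colon N(Y)\to\Sc$ is the identity on $\St(Y)$, then it is the identity on $N(Y)$.
\end{lemma}

\begin{proof}
Let $Y'=Y-a+z$ be adjacent to $Y$. The vertices of $Y'$ lie in $\St(Y)$, so $f$ fixes them, and by Lemma~\ref{L:splits} it acts on $\Lk(Y')$ by a permutation $\sigma$ of $E(Y')$. We must show that $\sigma$ is trivial. Our tool is the following.
\begin{itemize}
\item[$(*)$] Suppose $w\in\Lk(Y')$, and $Y'+w$ contains a cut system $W$ such that $f$ is the identity on $\St(W)$. Then $\sigma$ fixes pointwise every side $C\subseteq E(Y')$ of $w$ with $|C|\ge3$.
\end{itemize}
Indeed, each pair $u\subset C$ is compatible with $w$, so $Y'+w+u$ is a simplex and $u\in\St(W)$. Thus $\sigma$ preserves every pair in $C$, and each element of $C$ is the intersection of two such pairs.

The system $Y+z$ cuts $M$ into two pieces. Label their boundary sets $A\cup\{a^+,z^+\}$ and $B\cup\{a^-,z^-\}$, where $1\le|A|\le|B|$ and $|A|+|B|=2n-2\ge4$. As a split of $E(Y')$,
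\[ a=(A+z^+)\mid(B+z^-). \]
If $|A|\ge2$, then $(*)$ with $w=a$ and $W=Y$ shows that $\sigma$ is trivial.

Otherwise $A=\{x\}$ and $|B|\ge3$, and the same use of $(*)$ shows that $\sigma$ fixes everything except possibly $x$ and $z^+$. Pick $y\in B$, and let $w$ be the sphere in the second piece with side $\{z^-,y\}$; see Figure~\ref{F:triangle}. Then
\begin{align*}
w&=\{a^+,x,y\}\mid \{a^-\}\cup(B-y) &&\text{as a split of }E(Y),\\
w&=\{z^-,y\}\mid \{z^+,x\}\cup(B-y) &&\text{as a split of }E(Y').
\end{align*}
Since $|B-y|\ge2$, the first line shows that $W=Y-a+w$ is a neighbor of $Y$ of the kind already treated. So $f$ is the identity on $\St(W)$. By the second line and $(*)$, $\sigma$ fixes $x$ and $z^+$ as well.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,every node/.style={font=\small}]
\coordinate (p) at (-1.3,0);
\coordinate (q) at (1.3,0);
\coordinate (t) at (0,1.6);
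\draw (p) -- node[below] {$z$} (q);
\draw (p) -- node[above left] {$a$} (t);
\draw (q) -- node[above right] {$w$} (t);
\draw (p) -- (-1.9,-0.35) node[left] {$x$};
\draw (q) -- (1.9,-0.35) node[right] {$y$};
\draw (t) -- (-0.45,2.2);
\draw (t) -- (0.45,2.2);
\node at (0,2.5) {$B-y$};
\fill (p) circle (2pt);
\fill (q) circle (2pt);
\fill (t) circle (2pt);
\end{tikzpicture}
\caption{The graph dual to $a$, $z$, $w$ in the manifold obtained by cutting $M$ along $Y-a$. Cutting the edge $a$, $z$, or $w$ gives $M_Y$, $M_{Y'}$, or $M_W$, respectively.}\label{F:triangle}
\end{center}
\end{figure}

Given a locally injective simplicial map $f\colon N(Y)\to\Sc$, take the diffeomorphism $h$ from Lemma~\ref{L:realize} and apply Lemma~\ref{L:spread} to $h^{-1}f$. This shows that $N(Y)$ is geometrically rigid.

\section{Exhaustion and strong rigidity}

To iterate Lemma~\ref{L:spread} across all of $\Sc$ we need one more well-known fact. We prove it by the standard innermost disk surgery, as in~\cite{hatcher}.

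\begin{lemma}\label{L:connected}
The graph of cut systems is connected.
\end{lemma}

\begin{proof}
Disjoint embedded spheres have connected complement exactly when their classes in $H_2(M;\mathbb Z/2)\cong(\mathbb Z/2)^n$ are independent. Thus they form a cut system exactly when their classes form a basis.

Represent two cut systems $Y$ and $Z$ transversely. If they meet, choose an innermost disk $D\subset Z$, so that $D\cap Y=\partial D$ lies in some $a\in Y$. Push $a$ slightly toward $D$ and compress it along $D$. This produces spheres $a'$ and $a''$ disjoint from $Y$, each meeting $Z$ in fewer circles than $a$ does, with $[a']+[a'']=[a]$. One of $Y-a+a'$ and $Y-a+a''$ gives a basis, so it is a cut system equal or adjacent to $Y$. By repeating this step we may assume that $Y\cup Z$ is a simplex. The exchange lemma for bases then converts $Y$ into $Z$ within this simplex, one sphere at a time.
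\end{proof}

Fix a cut system $Y_0$, and for each integer $r\ge0$ set
\[ X_r=\bigcup_{d(Y_0,Y)\le r}\St(Y), \qquad\text{so that}\qquad X_{r+1}=\bigcup_{d(Y_0,Y)\le r}N(Y). \]

\begin{proposition}\label{P:identity}
If a locally injective simplicial map $X_r\to\Sc$ is the identity on $X_0$, then it is the identity on $X_r$.
\end{proposition}

\begin{proof}
If the map is the identity on $X_k$ with $k<r$, apply Lemma~\ref{L:spread} to each $Y$ with $d(Y_0,Y)\le k$ to see that it is the identity on $X_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:set} and~\ref{T:exhaustion}]
The complexes $X_r$ are nested. They are finite because each cut system has a finite star and finitely many neighbors. Every simplex lies in a pants decomposition, hence in the star of a cut system, so $\Sc=\bigcup_r X_r$ by Lemma~\ref{L:connected}.

Let $r\ge1$ and let $f\colon X_r\to\Sc$ be locally injective and simplicial. Since $X_r\supseteq N(Y_0)$, Lemma~\ref{L:realize} gives a diffeomorphism $h$ such that $h^{-1}f$ is the identity on $X_0$. By Proposition~\ref{P:identity}, $f=h|_{X_r}$. If $\phi\in\Aut(\Sc)$ also extends $f$, then $h^{-1}\phi$ is the identity on $X_0$, and so on every $X_k$ by the same proposition. Therefore $\phi=h$ on $\Sc$, and $X_r$ is strongly rigid.
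\end{proof}

The last step used only that $\phi$ is locally injective and simplicial. We therefore also recover the surjectivity of $\Mod(M)\to\Aut(\Sc)$, due to Aramayona and Souto~\cite{as}, in the following form.

\begin{corollary}
For $n\ge3$, every locally injective simplicial map from $\Sc(M_{n,0})$ to itself is induced by a diffeomorphism. \qed
\end{corollary}

\section{Failure of rigidity in rank 2}\label{S:rank two}

The complex $\Sc(M_{2,0})$ is the Farey triangulation with one extra triangle, a \emph{fin}, attached along each edge; see~\cite{cv} and~\cite[Appendix]{hatcher}. Farey vertices have infinite valence, while the tip of each fin has valence $2$. As in~\cite{bl}, we trade a fin for a Farey triangle. Making the trade in an outermost layer avoids any division into cases.

\begin{proof}[Proof of Theorem~\ref{T:rank two}]
Let $X$ be a nonempty finite subcomplex, and choose a Farey triangle $K_0$ that does not contain $X$. Let $K_{r+1}$ be the union of $K_r$ and all triangles sharing an edge with it. These complexes exhaust $\Sc(M_{2,0})$. Because the Farey triangulation is dual to a tree, the Farey triangles of $K_r$ form a polygon, and $K_{r+1}$ is obtained by attaching two triangles to each side of that polygon. One is a Farey triangle and one is a fin, and each has its own new vertex.

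Take the least $r$ with $X\subseteq K_r$. Then $r\ge1$, and $X$ contains a vertex $v$ that is new in $K_r$. Let $v'$ be the other new vertex over the same side. That side is the link in $K_r$ of both $v$ and $v'$, so exchanging $v$ and $v'$ is an automorphism of $K_r$. Its restriction to $X$ is injective and simplicial. It extends to no automorphism of $\Sc(M_{2,0})$, where $v$ and $v'$ have different valences.
\end{proof}

\end{document}
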